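\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{Thm}[subsubsection]{Theorem}
\newtheorem{Lem}[subsubsection]{Lemma}
\newtheorem{Prop}[subsubsection]{Proposition}
\newtheorem{Cor}[subsubsection]{Corollary}
\newtheorem{mainThm}{Theorem}
\renewcommand{\themainThm}{\Roman{mainThm}}
\theoremstyle{definition}
\newtheorem{Def}[subsubsection]{Definition}
\newtheorem{Rem}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\Kbar}{\overline{K}}
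\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\spf}{\operatorname{Spf}}
\newcommand{\spd}{\operatorname{Spd}}
\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Frac}{\operatorname{Frac}}

\title{On a theorem of Ax, Sen and Tate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Ax--Sen--Tate theorem and Ax's inequality for all excellent normal domains of mixed characteristic, and we show that both fail for some noetherian unique factorization domains. As an application, we show that the functor to v-sheaves is fully faithful on separated, flat, weakly normal, excellent formal schemes over $\zp$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $p$ be a prime number. Let $R$ be a normal domain whose fraction field $K$ has characteristic zero, let $R^+$ be the integral closure of $R$ in an algebraic closure $\Kbar$, and write $G_K=\gal(\Kbar/K)$. Galois theory gives $R=(R^+)^{G_K}$. In $p$-adic Hodge theory one needs to know that this identity survives completion, that is, that the map
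\begin{equation}\label{Eq:AST}
R^\wedge_I \longrightarrow \left((R^+)^\wedge_I\right)^{G_K}
\end{equation}
is an isomorphism for $I=(p)$, or more generally for an ideal $I$ containing $p$. This is not formal, because averaging over a finite Galois group introduces arbitrarily large powers of $p$ in the denominator. For a complete discrete valuation ring it is the theorem of Tate \cite{Tate}, Sen \cite{Sen} and Ax \cite{Ax}. Ax proves a stronger, quantitative statement: an element of $\Kbar$ which is close to all of its conjugates is close to $K$, and the loss of precision does not depend on its degree.

In higher dimension, the known results are for rings which are of finite type, in a suitable sense, over the ring of integers of a $p$-adic field. In the smooth case the invariants are computed by Faltings' almost purity method, see \cite{Faltings}, \cite{Brinon}, \cite{Scholze}. Kedlaya and Liu use resolution of singularities in characteristic zero to treat seminormal affinoid algebras, see \cite[Theorem 8.2.3]{KedlayaLiu}. As far as we know, the problem has remained open for general excellent normal domains, where neither toric charts nor a rigid analytic generic fiber are available. In this article we solve it, in its quantitative form as well, and we show that noetherianity alone is not sufficient.

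\subsection{Main Results}
Our main theorem is the following.

\begin{mainThm}[Theorem \ref{Thm:Adic}]\label{Thm:IntroMain}
Let $R$ be an excellent normal domain of characteristic zero, and let $I\subset R$ be an ideal containing a power of $p$. Then \eqref{Eq:AST} is an isomorphism.
\end{mainThm}

There is no assumption on the singularities of $R$, on $R/pR$, or on the residue fields. We deduce Theorem \ref{Thm:IntroMain} from the following version of Ax's inequality. Set $e_p=1$ if $p$ is odd, and $e_2=2$.

\begin{mainThm}[Corollary \ref{Cor:Regular}, Theorem \ref{Thm:Ax}]\label{Thm:IntroAx}
Let $R$ be an excellent normal domain of characteristic zero. There is an integer $c=c(R,p)\geq 0$ such that for all $n\geq 0$ and all $x\in R^+$,
\[
\sigma(x)-x\in p^{n+c}R^+ \text{ for all } \sigma\in G_K \quad\Longrightarrow\quad x\in R+p^nR^+.
\]
One can take $c=e_p$ for all but finitely many $p$, and for all $p$ if $R$ is regular.
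\end{mainThm}

In particular $p^c$ annihilates the $p$-primary part of $H^1(\gal(L/K),S)$, where $S$ is the normalization of $R$ in an arbitrary finite Galois extension $L/K$, see Corollary \ref{Cor:H1}. For singular rings the constant $c$ can be arbitrarily large, already in dimension two, see Remark \ref{Rem:Unbounded}. Without excellence it need not exist, and even the qualitative statement is false.

\begin{mainThm}[Theorem \ref{Thm:Counterexample}]\label{Thm:IntroCounter}
There is a two-dimensional noetherian local unique factorization domain $R$ of mixed characteristic $(0,p)$ such that \eqref{Eq:AST} is not surjective for $I=(p)$.
\end{mainThm}

\subsubsection{}
Our application concerns the v-sheaf $\X^\diamondsuit$ which Scholze and Weinstein attach to a formal scheme $\X$ over $\zp$, see \cite[Lecture 18]{SW}. Integral models are often specified through their v-sheaves, so it is important to know when $\X^\diamondsuit$ determines $\X$.

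\begin{mainThm}[Theorem \ref{Thm:FullyFaithful}]\label{Thm:IntroFF}
Let $\X$ be a flat, weakly normal, excellent formal scheme over $\zp$, and let $\Y$ be a separated, locally noetherian formal scheme over $\zp$. Then the map
\[
\Hom_{\spf \zp}(\X,\Y)\longrightarrow \Hom_{\spd \zp}(\X^\diamondsuit,\Y^\diamondsuit)
\]
is bijective.
\end{mainThm}

For flat formal schemes over a complete discrete valuation ring with perfect residue field, full faithfulness was known in two cases. The first is that of normal formal schemes which are locally formally of finite type, see \cite[Proposition 18.4.1]{SW} and \cite{Lourenco}. The second is that of absolutely weakly normal formal schemes which are topologically of finite type, see \cite[Theorem 2.16]{AGLR}. Theorem \ref{Thm:IntroFF} needs no finiteness over a base. Weak normality cannot be dropped, because $\X^\diamondsuit$ does not change under absolute weak normalization, see \cite[Section 2]{AGLR}.

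\subsection{A sketch of the proof of Theorem \ref{Thm:IntroMain}}
Suppose that $x\in R^+$ is invariant modulo a high power of $p$. The classical inequality of Ax approximates $x$ by an element of $K$ at each generic point of $\spec R/pR$. The failure of these approximations to come from $R$ is measured by a $p$-power torsion $R$-module $N(R)$, which we call the defect module. For every noetherian normal domain $R$ of characteristic zero we obtain an exact sequence
\[
0\longrightarrow R^\wedge_p\longrightarrow \left((R^+)^\wedge_p\right)^{G_K}\longrightarrow T_pN(R)\longrightarrow 0,
\]
where $T_p$ is the Tate module. Moreover, a constant $c$ as in Theorem \ref{Thm:IntroAx} exists precisely when $N(R)$ is killed by a power of $p$.

We show that $R$ is singular and has depth two at every associated prime of $N(R)$. An excellent normal domain has only finitely many such primes. At those of height two we bound $N(R)$ using Lipman's resolution of singularities, and at the others we use Grothendieck's finiteness theorem for local cohomology. This proves Theorem \ref{Thm:IntroAx}, and hence Theorem \ref{Thm:IntroMain} for $I=(p)$, without any almost mathematics.

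\subsubsection{}
For a general ideal $I$ we apply this to the normalizations of the rings $R[I^n/p]$. An invariant element then becomes a bounded function on the generic fiber of $\spf R^\wedge_I$. To conclude, we extend to excellent rings a theorem of de Jong on such functions, \cite[Theorem 7.4.1]{deJong}. Here we use the Brian\c{c}on--Skoda theorems of Huneke \cite{Huneke} and Heitmann \cite{HeitmannPlus}.

\subsection{Outline of the paper}
Section \ref{Sec:Prelim} fixes notation and states the results from commutative algebra that we use. Section \ref{Sec:Ax} is about the defect module, and contains the proofs of Theorems \ref{Thm:IntroAx} and \ref{Thm:IntroCounter}. We prove Theorem \ref{Thm:IntroMain} in Section \ref{Sec:Adic} and Theorem \ref{Thm:IntroFF} in Section \ref{Sec:VSheaves}.

\section{Preliminaries}\label{Sec:Prelim}

\subsection{Absolute integral closures}
For a domain $D$ we write $D^+$ for its integral closure in an algebraic closure of $\Frac D$. For subrings of $K$ with fraction field $K$ we always use the same algebraic closure $\Kbar$. We write $M^\wedge_I=\varprojlim_n M/I^nM$, and $M^\wedge_p$ when $I=(p)$.

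If $R$ is normal, then an element of $\Kbar$ lies in $R^+$ if and only if its minimal polynomial over $K$ has coefficients in $R$. For a prime $\p$ of $R$ we have $(R_\p)^+=R^+\otimes_RR_\p$, and we denote this ring by $R_\p^+$.

\begin{Lem}\label{Lem:Basic}
Let $R$ be a noetherian normal domain of characteristic zero, and let $n\geq 0$.
\begin{enumerate}[(1)]
\item We have $R^+\cap K=R$. In particular $p^nR^+\cap R=p^nR$.
\item We have $R^+=\bigcap_\p R^+_\p$, where $\p$ runs over the primes of height one.
\item If $g\in R$ lies in no minimal prime of $pR$, then multiplication by $g$ is injective on $R^+/p^nR^+$ and on $R/p^nR$.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (1) is the normality of $R$. Part (2) follows from $R=\bigcap_\p R_\p$ by considering minimal polynomials. For (3), suppose that $y\in R^+$ and $gy\in p^nR^+$. For each $\p$ of height one, either $g$ or $p$ is a unit in $R_\p$, so $y/p^n\in R_\p^+$. Now apply (2), and then (1).
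\end{proof}

We will use the classical theorem in the following form. Note that $p/(p-1)^2\leq e_p$.

\begin{Thm}[{\cite[Proposition 1]{Ax}}]\label{Thm:ClassicalAx}
Let $F$ be a field of characteristic zero which is henselian for a rank one valuation $w$ with $w(p)=1$. Let $x\in\overline{F}$, and suppose that $w(\sigma(x)-x)\geq r$ for all $\sigma\in\gal(\overline{F}/F)$. Then there is $a\in F$ with $w(x-a)\geq r-p/(p-1)^2$.
\end{Thm}

\subsection{Some commutative algebra}\label{Sec:CommAlg}
Excellent rings are noetherian by definition. Excellence is inherited by localizations and by algebras of finite type. If $R$ is excellent, then its regular locus is open, and if it is also reduced, then its normalization is finite. If $R$ is excellent and normal, then $R^\wedge_I$ is normal for every ideal $I$, because $R\to R^\wedge_I$ is regular. For all of this see \cite[Section 7.8]{EGA}.

\subsubsection{}\label{Sub:Rees}
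We write $\overline{J}$ for the integral closure of an ideal $J$. Let $I$ be a nonzero proper ideal of an excellent domain $R$. There are finitely many discrete valuations $v_1,\dots,v_s$ of $\Frac R$, nonnegative on $R$ and positive on $I$, such that
\[
\overline{I^j}=\{a\in R : v_i(a)\geq j\,v_i(I) \text{ for all } i\}
\]
for all $j$. These are the Rees valuations of $I$, see \cite[Chapter 10]{SwansonHuneke}. Since the normalization of the Rees algebra of $I$ is finite, there is moreover an integer $k$ with $\overline{I^{j+k}}\subset I^j$ for all $j$. We need two refinements of this last fact.

\begin{Thm}[{\cite[Theorem 4.13]{Huneke}}]\label{Thm:Huneke}
Let $R$ be a reduced excellent local ring. There is an integer $k\geq 0$ such that $\overline{J^{j+k}}\subset J^j$ for all ideals $J\subset R$ and all $j\geq 0$.
\end{Thm}

\begin{Thm}[{\cite[Theorem 2.13]{HeitmannPlus}}]\label{Thm:Heitmann}
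Let $D$ be a noetherian domain of characteristic zero, and let $J\subset D$ be an ideal generated by $r\geq 2$ elements, one of which is $p$. Then $\overline{J^{j+r-1}}\subset J^jD^+$ for all $j\geq 1$.
\end{Thm}

The next lemma is a standard consequence of Grothendieck's finiteness theorem.

\begin{Lem}\label{Lem:LocalCohomology}
Let $(R,\m)$ be an excellent normal local domain of dimension $d\geq 3$. Then $H^2_\m(R)$ has finite length.
\end{Lem}

\begin{proof}
Completion changes neither local cohomology nor normality, so we may assume that $R$ is complete. Then $R$ is a quotient of a regular ring. By \cite[Theorem 9.5.2]{BrodmannSharp}, the module $H^2_\m(R)$ is finitely generated provided that $\depth R_\p+\dim R/\p\geq 3$ for all primes $\p\neq\m$. If $\p$ has height at most one, then this sum equals $d$. Otherwise $\depth R_\p\geq 2$ and $\dim R/\p\geq 1$.
\end{proof}

\subsubsection{}\label{Sub:WeaklyNormal}
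Let $A$ be a reduced excellent ring with normalization $\widetilde{A}$. Then $A$ is \emph{weakly normal} if it contains every $a\in\widetilde{A}$ for which $a\otimes 1-1\otimes a$ is nilpotent in $\widetilde{A}\otimes_A\widetilde{A}$. We refer to \cite{Manaresi} for the comparison with other definitions. Normal rings are weakly normal.

\section{Ax's inequality for normal domains}\label{Sec:Ax}

In this section $R$ is a noetherian normal domain of characteristic zero with fraction field $K$. We say that $x\in R^+$ is \emph{invariant modulo $p^n$} if $\sigma(x)-x\in p^nR^+$ for all $\sigma\in G_K$. We call an integer $c\geq 0$ an \emph{Ax constant} for $R$ if, for all $n\geq0$, every $x\in R^+$ which is invariant modulo $p^{n+c}$ lies in $R+p^nR^+$.

\subsection{The defect module}
Consider the $R$-module
\[
M(R)=R^+[1/p]\big/\left(R^++R[1/p]\right).
\]
Its formation commutes with localization. By Lemma \ref{Lem:Basic}(1) there is an exact sequence
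\begin{equation}\label{Eq:M}
0\longrightarrow R[1/p]/R\longrightarrow R^+[1/p]/R^+\longrightarrow M(R)\longrightarrow 0.
\end{equation}
By the same lemma, for $x\in R^+$ the class $[x/p^n]\in M(R)$ is zero if and only if $x\in R+p^nR^+$.

\begin{Def}
The \emph{defect module} $N(R)\subset M(R)$ consists of the elements which vanish in $M(R_\p)$ for every minimal prime $\p$ of $pR$.
\end{Def}

Note that $N(R)_\q\subset N(R_\q)$ for every prime $\q$ of $R$.

\begin{Prop}\label{Prop:Defect}
Let $x\in R^+$ and $n\geq 0$.
\begin{enumerate}[(1)]
\item If $x$ is invariant modulo $p^{n+e_p}$, then $[x/p^n]\in N(R)$.
\item If $[x/p^n]\in N(R)$, then $x$ is invariant modulo $p^n$.
\end{enumerate}
\end{Prop}

\begin{proof}
For (1), let $\p$ be a minimal prime of $pR$, so that $R_\p$ is a discrete valuation ring. Choose an extension $w$ of its valuation to $\Kbar$, normalized by $w(p)=1$, and let $F\subset\Kbar$ be the corresponding henselization of $K$. Theorem \ref{Thm:ClassicalAx} gives $a\in F$ with $w(x-a)\geq n$. Since $K$ is dense in $F$ we may take $a\in K$, and then $a\in R_\p$. For $\sigma\in G_K$ we have
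\[
w(\sigma(x-a))\geq\min\{w(\sigma(x)-x),\,w(x-a)\}\geq n.
\]
Thus the minimal polynomial of $(x-a)/p^n$ has coefficients in $R_\p$. This says that $x\in R_\p+p^nR_\p^+$, as required.

For (2), the hypothesis implies that $\sigma(x)-x\in p^nR^+_\p$ for every prime $\p$ of height one which contains $p$. The same is trivially true for the other primes of height one, so we conclude by Lemma \ref{Lem:Basic}(2).
\end{proof}

\begin{Cor}\label{Cor:Defect}
\leavevmode
\begin{enumerate}[(1)]
\item If $p^hN(R)=0$, then $h+e_p$ is an Ax constant for $R$.
\item If $c$ is an Ax constant for $R$, then $p^cN(R)=0$.
\item Writing $T_pN(R)=\varprojlim_n N(R)[p^n]$, there is an exact sequence
\[
0\longrightarrow R^\wedge_p\longrightarrow \left((R^+)^\wedge_p\right)^{G_K}\longrightarrow T_pN(R)\longrightarrow 0.
\]
\end{enumerate}
\end{Cor}

\begin{proof}
If $x$ is invariant modulo $p^{n+h+e_p}$, then $[x/p^{n+h}]\in N(R)$. If $p^h$ kills $N(R)$, we get $[x/p^n]=0$, which proves (1). For (2), any element of $N(R)$ can be written as $[x/p^{n+c}]$ with $n\geq 0$. Then $x$ is invariant modulo $p^{n+c}$, so $p^c[x/p^{n+c}]=[x/p^n]=0$.

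For (3), note that $R^+/R$ is $p$-torsion free, so that $x\mapsto[x/p^n]$ gives an exact sequence
\[
0\longrightarrow R/p^nR\longrightarrow R^+/p^nR^+\longrightarrow M(R)[p^n]\longrightarrow 0.
\]
The transition maps on the left are surjective, so in the limit we obtain an isomorphism $(R^+)^\wedge_p/R^\wedge_p\cong T_pM(R)$. By Proposition \ref{Prop:Defect}, an element of $(R^+)^\wedge_p$ is fixed by $G_K$ if and only if its image lies in $T_pN(R)$.
\end{proof}

\subsection{Associated primes of the defect module}
Let $\Sigma(R)$ be the set of primes $\q$ of $R$ such that $R_\q$ has depth two and is not regular. This set does not depend on $p$.

\begin{Prop}\label{Prop:Ass}
Every associated prime of $N(R)$ contains $p$ and belongs to $\Sigma(R)$.
\end{Prop}

\begin{proof}
Let $\q$ be a prime which is the annihilator of an element $\xi=[x/p^n]$ of $N(R)$. Then $p\in\q$. By the definition of $N(R)$, the ideal $\q$ is not contained in any minimal prime of $pR$, so we can choose $g\in\q$ outside all of these. Since $g\xi=0$, we can write
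\begin{equation}\label{Eq:Relation}
gx=a+p^ny,\qquad a\in R,\quad y\in R^+.
\end{equation}

We claim that for $r\in R$ we have $r\xi=0$ if and only if $ra\in(p^n,g)R$. If $rx-b\in p^nR^+$ with $b\in R$, then $ra-gb\in p^nR^+\cap R=p^nR$. Conversely, if $ra-gb\in p^nR$ with $b\in R$, then $g(rx-b)\in p^nR^+$, and so $rx-b\in p^nR^+$ by Lemma \ref{Lem:Basic}(3). This proves the claim.

Thus $\q$ is the annihilator of $a$ in $R/(p^n,g)$. Since $p^n,g$ is a regular sequence in $\q$, it follows that $\depth R_\q=2$.

Suppose that $R_\q$ is regular. It then has dimension two. Let $S$ be its normalization in $K(x,y)$. This is a finite reflexive $R_\q$-module, so it is free, and therefore $(p^n,g)S\cap R_\q=(p^n,g)R_\q$. By \eqref{Eq:Relation} we get $a\in(p^n,g)R_\q$. This contradicts the description of $\q$ as the annihilator of $a$.
\end{proof}

\begin{Cor}\label{Cor:Regular}
If no prime in $\Sigma(R)$ contains $p$, then $e_p$ is an Ax constant for $R$. In particular this holds if $R$ is regular.
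\end{Cor}

\begin{proof}
A module over a noetherian ring without associated primes is zero. Thus $N(R)=0$, and Corollary \ref{Cor:Defect}(1) applies.
\end{proof}

\begin{Lem}\label{Lem:SigmaFinite}
If $R$ is excellent, then $\Sigma(R)$ is finite.
\end{Lem}

\begin{proof}
The singular locus of $\spec R$ is closed, say equal to $V(J)$, and we may assume that it is nonempty. Since $R$ is normal, $J$ contains a regular sequence $f_1,f_2$. For $\q\in\Sigma(R)$ the ring $R_\q/(f_1,f_2)$ is nonzero and has depth zero. Hence $\q$ is one of the finitely many associated primes of $R/(f_1,f_2)$.
\end{proof}

\subsection{Bounding the defect module}
We first give two local bounds.

\begin{Prop}\label{Prop:DimTwo}
If $R$ is excellent and local of dimension two, then $N(R)$ is killed by a power of $p$.
\end{Prop}

\begin{proof}
By \cite{Lipman} there is a proper birational morphism $Y\to\spec R$ with $Y$ regular and integral. We have $H^0(Y,\CO_Y)=R$ by normality. The $R$-module $H^1(Y,\CO_Y)$ is finitely generated, so its $p$-power torsion is killed by $p^h$ for some $h$. By Corollary \ref{Cor:Defect}(2), it suffices to show that $h+e_p$ is an Ax constant for $R$.

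Let $x\in R^+$ be invariant modulo $p^{n+h+e_p}$. If $\spec B\subset Y$ is a nonempty affine open, then $B$ is a regular domain with fraction field $K$, and $R^+\subset B^+$. By Corollary \ref{Cor:Regular} there is $b\in B$ with $x-b\in p^{n+h}B^+$. By Lemma \ref{Lem:Basic}(1), the class of $b$ in $B/p^{n+h}B$ is uniquely determined. These classes are therefore compatible with restriction, and they glue to a section $s\in H^0(Y,\CO_Y/p^{n+h})$.

Let $\bar{s}$ be the image of $s$ in $H^0(Y,\CO_Y/p^n)$, and write $\partial_j$ for the boundary map of the sequence
\[
0\longrightarrow\CO_Y\xrightarrow{\ p^j\ }\CO_Y\longrightarrow\CO_Y/p^j\longrightarrow 0.
\]
Then $\partial_n(\bar{s})=p^h\partial_{n+h}(s)$, and this is zero because $\partial_{n+h}(s)$ is $p$-power torsion. Hence $\bar{s}$ lifts to some $a\in R$. The element $(x-a)/p^n$ lies in $B^+$ for all $B$ as above, so its minimal polynomial has coefficients in $H^0(Y,\CO_Y)=R$. Thus $x\in R+p^nR^+$.
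\end{proof}

\begin{Prop}\label{Prop:DimThree}
If $(R,\m)$ is excellent and local of dimension at least three, and $p\in\m$, then $H^0_\m(M(R))$ is killed by a power of $p$.
\end{Prop}

\begin{proof}
By Lemma \ref{Lem:Basic}(3), some element of $\m$ acts injectively on $R^+[1/p]/R^+$. Hence \eqref{Eq:M} gives an injection of $H^0_\m(M(R))$ into $H^1_\m(R[1/p]/R)$. Since $p\in\m$, all the local cohomology of $R[1/p]$ vanishes, and so $H^1_\m(R[1/p]/R)\cong H^2_\m(R)$. This has finite length by Lemma \ref{Lem:LocalCohomology}.
\end{proof}

\begin{Thm}\label{Thm:Ax}
If $R$ is excellent, then it has an Ax constant. For all but finitely many primes $p$, the number $e_p$ is an Ax constant.
\end{Thm}

\begin{proof}
The second statement follows from Corollary \ref{Cor:Regular} and Lemma \ref{Lem:SigmaFinite}. For the first, let $\q_1,\dots,\q_r$ be the primes of $\Sigma(R)$ which contain $p$, in order of nondecreasing height. They have height at least two. By Propositions \ref{Prop:DimTwo} and \ref{Prop:DimThree}, there is an integer $h$ such that $p^h$ kills the $\q_i$-power torsion submodule of $N(R)_{\q_i}$ for every $i$.

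We show by induction on $i\geq0$ that $N_i=p^{ih}N(R)$ vanishes after localization at each of $\q_1,\dots,\q_i$. Suppose that this holds for $N_{i-1}$. By Proposition \ref{Prop:Ass}, the associated primes of $N_{i-1}$ are among $\q_i,\dots,\q_r$. The only one of these which is contained in $\q_i$ is $\q_i$ itself. Therefore every element of $(N_{i-1})_{\q_i}$ is killed by a power of $\q_i$, and so $(N_i)_{\q_i}=0$. This completes the induction.

It follows that $N_r$ has no associated primes. Thus $p^{rh}N(R)=0$, and we conclude by Corollary \ref{Cor:Defect}(1).
\end{proof}

\begin{Cor}\label{Cor:pAdic}
If $R$ is excellent, then $R^\wedge_p=((R^+)^\wedge_p)^{G_K}$.
\end{Cor}

\begin{proof}
The module $N(R)$ is killed by a power of $p$, so $T_pN(R)=0$. Now use Corollary \ref{Cor:Defect}(3).
\end{proof}

\begin{Cor}\label{Cor:H1}
Let $R$ be excellent, and let $c$ be an Ax constant. If $S$ is the normalization of $R$ in a finite Galois extension $L/K$, then $p^c$ kills the $p$-primary part of $H^1(\gal(L/K),S)$.
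\end{Cor}

\begin{proof}
Inflation embeds this group into $H^1(G_K,R^+)$. The $p^{n+c}$-torsion of the latter is the cokernel of $R\to(R^+/p^{n+c}R^+)^{G_K}$. This cokernel is killed by $p^c$, by the definition of an Ax constant.
\end{proof}

\subsection{Counterexamples}
Relations of the form \eqref{Eq:Relation} can also be used to produce elements of $N(R)$.

\begin{Thm}\label{Thm:Counterexample}
There is a two-dimensional noetherian local unique factorization domain $R$ of mixed characteristic $(0,p)$ with $R^\wedge_p\neq((R^+)^\wedge_p)^{G_K}$. In particular, $R$ has no Ax constant.
\end{Thm}

\begin{proof}
By \cite[Theorem 8]{HeitmannUFD}, a complete noetherian local ring of depth at least two, in which no nonzero integer is a zero divisor, is the completion of a noetherian local unique factorization domain. Let $R$ be such a domain with completion
\[
T=\zp[[t,z]]/(z^2).
\]
Choose $g\in R$ congruent to $t$ modulo the square of the maximal ideal of $T$, and set $J=(p,g)R$. Then $T/JT\cong\fp[z]/(z^2)$, so $z\notin JT$ and $J$ is primary to the maximal ideal. It follows that $g$ lies in no minimal prime of $pR$, and that $R/J^j=T/J^jT$ for all $j$.

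For $n\geq1$, choose $z_n\in R$ with $z_n-z\in J^{2n+2}T$. Then $z_n^2\in J^{2n+2}$, so $z_n$ is integral over $J^{n+1}$. Theorem \ref{Thm:Heitmann} gives $z_n\in J^nR^+\subset(p^n,g)R^+$. We can therefore write
\[
z_n=gx_n+p^ny_n,\qquad x_n,y_n\in R^+.
\]
The class $\xi_n=[x_n/p^n]$ is killed by $g$, so it lies in $N(R)[p^n]$.

We have $z_{n+1}-z_n\in J^{2n+2}\subset(p^n,g)R$, say $z_{n+1}-z_n-gr_n\in p^nR$ with $r_n\in R$. Then $g(x_{n+1}-x_n-r_n)\in p^nR^+$. By Lemma \ref{Lem:Basic}(3) we get $x_{n+1}-x_n\in R+p^nR^+$, which says that $p\xi_{n+1}=\xi_n$. Thus $(\xi_n)_n\in T_pN(R)$.

If $\xi_1$ were zero, then $x_1-b\in pR^+$ for some $b\in R$. This would give $z_1-gb\in pR^+\cap R=pR$, and hence $z\in JT$, which is false. So $T_pN(R)\neq0$, and both statements follow from Corollary \ref{Cor:Defect}.
\end{proof}

\begin{Rem}\label{Rem:Unbounded}
There is no uniform Ax constant for complete normal local domains of dimension two. For $m\geq 2$, consider
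\[
R=\zp[[t,z]]/(z^2-t^mz-p^{2m}).
\]
This hypersurface is normal, because $R/pR$ is reduced and $R[1/p]$ is regular. The element $z$ is integral over $(p,t)^m$, so by Theorem \ref{Thm:Heitmann} we can write $z=tx+p^{m-1}y$ with $x,y\in R^+$. By Lemma \ref{Lem:Basic}(3), the element $x$ is invariant modulo $p^{m-1}$. It does not lie in $R+pR^+$, because $z\notin(p,t)R$. Thus every Ax constant for $R$ is at least $m-1$.
\end{Rem}

\section{General adic topologies}\label{Sec:Adic}

In this section $R$ is an excellent normal domain of characteristic zero with fraction field $K$, and $I\subset R$ is a proper ideal containing $p$.

\subsection{Bounded functions on the generic fiber}\label{Sec:Bounded}
For $n\geq 1$, let $R_n\subset R[1/p]$ be the normalization of $R[I^n/p]$. This is an excellent normal domain with fraction field $K$, and $R_{n+1}\subset R_n$. We set
\[
\CA(R,I)=\varprojlim_n\,(R_n)^\wedge_p.
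\]
One should think of this as the ring of functions bounded by one on the generic fiber of $\spf R^\wedge_I$. Since $I^{nj}\subset p^jR_n$ for all $j$, there is a natural map $R^\wedge_I\to\CA(R,I)$.

Let $v_1,\dots,v_s$ be the Rees valuations of $I$, and fix $n_0$ such that $n_0v_i(I)\geq v_i(p)$ for all $i$.

\begin{Lem}\label{Lem:Topology}
Let $n\geq n_0$.
\begin{enumerate}[(1)]
\item The $p$-adic topology of $R_n$ induces the $I$-adic topology on $R$. Thus $R^\wedge_I\to(R_n)^\wedge_p$ is injective, and its image is the closure of $R$.
\item The $p$-adic topology of $R_n^+$ induces the $I$-adic topology on $R^+$. Thus $(R^+)^\wedge_I\to(R_n^+)^\wedge_p$ is injective.
\end{enumerate}
\end{Lem}

\begin{proof}
In both cases one comparison is given by $I^{nj}\subset p^jR_n$. By the choice of $n_0$, each $v_i$ is nonnegative on $R_n$. Since $v_i(p)\geq v_i(I)$, it follows that
\begin{equation}\label{Eq:Contraction}
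R\cap p^jR_n\subset\overline{I^j}
\end{equation}
for all $j$. Together with Section \ref{Sub:Rees}, this proves (1).

Now let $b\in R^+\cap p^jR_n^+$, with minimal polynomial $X^d+c_1X^{d-1}+\dots+c_d$ over $K$. Then $c_l\in R\cap p^{lj}R_n$, so $c_l\in\overline{I^{lj}}$ by \eqref{Eq:Contraction}. Hence $w(b)\geq j\,w(I)$ for every valuation $w$ of $K(b)$ which is nonnegative on $R$. By the valuative criterion for integral dependence, $b$ is integral over the ideal $I^jR[b]$. Choose $r\geq2$ generators of $I$, one of which is $p$. Theorem \ref{Thm:Heitmann} for $D=R[b]$ shows that $b\in I^{j-r+1}R^+$ if $j\geq r$. This proves (2).
\end{proof}

For rings formally of finite type over a complete discrete valuation ring, the next result is due to de Jong, see \cite[Theorem 7.4.1]{deJong}; another proof is given in \cite{Lourenco}.

\begin{Prop}\label{Prop:Bounded}
The map $R^\wedge_I\to\CA(R,I)$ is an isomorphism.
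\end{Prop}

\begin{proof}
The map is injective by Lemma \ref{Lem:Topology}(1). By the same lemma, an element $y\in\CA(R,I)$ lies in $R^\wedge_I$ if and only if its image in the $R$-module
\[
Q_{n,j}=R_n/(R+p^jR_n)
\]
vanishes for all $n\geq n_0$ and $j\geq 1$. The module $Q_{n,j}$ is killed by $I^{nj}$, and its formation commutes with localization. So this condition can be checked after replacing $R$ by $R_\m$ for the maximal ideals $\m\supset I$, and we may assume that $R$ is local.

Let $k$ be as in Theorem \ref{Thm:Huneke}. We claim that
\begin{equation}\label{Eq:Conductor}
p^kR_m\subset R[I^m/p]\qquad\text{for all } m\geq1.
\end{equation}
Indeed, set $J=I^m+pR$, so that $R[I^m/p]=\bigcup_ip^{-i}J^i$. Let $u\in R_m$. Clearing denominators in an equation of integral dependence shows that $p^{i+k}u\in\overline{J^{i+k}}$ for large $i$. Hence $p^{i+k}u\in J^i$, which proves \eqref{Eq:Conductor}.

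Given $n$ and $j$, take $m=n(j+1)$. Then $I^m/p=p^j(I^n/p)^{j+1}\subset p^jR_n$, and so
\[
p^kR_m\subset R[I^m/p]\subset R+p^jR_n.
\]
The image in $Q_{n,j}$ of any $y\in\CA(R,I)$ is represented by an element of $R_m$, so it is killed by $p^k$. We have shown that $p^k\CA(R,I)\subset R^\wedge_I$.

The ring $\CA(R,I)$ is $p$-torsion free. It is therefore a subring of $R^\wedge_I[1/p]$ which is finite as a module over $R^\wedge_I$. Since $R^\wedge_I$ is normal, the two rings are equal.
\end{proof}

\subsection{Galois invariants}
We can now prove Theorem \ref{Thm:IntroMain}. Adding $p$ to an ideal which contains a power of $p$ does not change the adic topology, and the case of the unit ideal is trivial. So the assumptions on $I$ made in this section are harmless.

\begin{Thm}\label{Thm:Adic}
The map $R^\wedge_I\to((R^+)^\wedge_I)^{G_K}$ is an isomorphism.
\end{Thm}

\begin{proof}
For $n\geq n_0$ the composition $R^\wedge_I\to(R_n)^\wedge_p\to(R_n^+)^\wedge_p$ is injective, by Lemmas \ref{Lem:Topology}(1) and \ref{Lem:Basic}(1). It factors through $(R^+)^\wedge_I$, so the map in the statement is injective.

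Let $x\in(R^+)^\wedge_I$ be fixed by $G_K$. The maps $(R^+)^\wedge_I\to(R_n^+)^\wedge_p$ are $G_K$-equivariant. By Corollary \ref{Cor:pAdic} applied to $R_n$, the image of $x$ lies in $(R_n)^\wedge_p$ for every $n$. These images form an element of $\CA(R,I)$, which comes from some $a\in R^\wedge_I$ by Proposition \ref{Prop:Bounded}. Then $x-a$ maps to zero in $(R_n^+)^\wedge_p$ for all $n$, and so $x=a$ by Lemma \ref{Lem:Topology}(2).
\end{proof}

\section{The v-sheaf of an excellent formal scheme}\label{Sec:VSheaves}

\subsection{Geometric points}
In this section an \emph{adic ring} is a noetherian ring $A$ which is complete for the topology defined by an ideal $I$ containing $p$. Let $\spd A=(\spf A)^\diamondsuit$ be the associated v-sheaf over $\spd\zp$, see \cite[Lecture 18]{SW}. We write $\CO^+(\spd A)$ for the ring of morphisms $\spd A\to\spd\zp\langle X\rangle$ over $\spd\zp$.

By the tilting equivalence, an element $f\in\CO^+(\spd A)$ is a rule which assigns an element $f(\varphi)\in P^{\mathrm{int}}$ to every perfectoid Huber pair $(P,P^{\mathrm{int}})$ and every continuous homomorphism $\varphi\colon A\to P^{\mathrm{int}}$, compatibly with morphisms of pairs. (We avoid the usual notation for rings of integral elements, since the superscript $+$ is in use.) There is a ring homomorphism $A\to\CO^+(\spd A)$, which sends $a$ to the rule $\varphi\mapsto\varphi(a)$.

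\subsubsection{}
A \emph{geometric point} of $A$ is a continuous homomorphism $A\to\CO_C$. Here $C$ is an algebraically closed field, complete for a nontrivial rank one valuation of residue characteristic $p$, and $\CO_C$ is its valuation ring. The characteristic of the point is that of $C$. A perfectoid Tate ring is uniform, so it embeds into the product of its completed residue fields at rank one points. It follows that $f\in\CO^+(\spd A)$ is determined by its values at geometric points.

We will repeatedly use that a homomorphism $D\to\CO_C$ extends to any integral extension ring of $D$. This holds because $C$ is algebraically closed and $\CO_C$ is integrally closed in $C$.

\begin{Lem}\label{Lem:EnoughPoints}
Let $A$ be an adic ring and let $a\in A$.
\begin{enumerate}[(1)]
\item If $\varphi(a)=0$ for all geometric points $\varphi$, then $a$ is nilpotent.
\item If $|\varphi(a)|<1$ for all geometric points $\varphi$, then $a\in\sqrt{I}$.
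\end{enumerate}
\end{Lem}

\begin{proof}
Let $\q$ be a prime of $A$ with residue field $\kappa$. If $\q\supset I$, let $C$ be a completed algebraic closure of $\kappa(\!(u)\!)$. Then $A\to\kappa\to\CO_C$ is a geometric point with kernel $\q$, all of whose nonzero values are units. This proves (2).

If $\q\not\supset I$, then $I+\q\neq A$, because $I$ lies in the Jacobson radical. So there is a discrete valuation of $\kappa$ which is nonnegative on $A/\q$ and positive on $I$. Passing to a completed algebraic closure again gives a geometric point with kernel $\q$. Thus every prime is the kernel of a geometric point, which proves (1).
\end{proof}

The following source of perfectoid pairs is well known.

\begin{Lem}\label{Lem:Perfectoid}
Let $D$ be a domain, and let $\varpi\in D$ be a nonzero nonunit which divides $p$. If $E$ is the $\varpi$-adic completion of $D^+$, then $(E[1/\varpi],E)$ is a perfectoid Huber pair.
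\end{Lem}

\begin{proof}
The ring $D^+$ is $\varpi$-torsion free and integrally closed in $D^+[1/\varpi]$, and both properties pass to the completion. Since $D^+$ is normal and contains $p$-th roots of all its elements, the Frobenius map $D^+/\varpi^{1/p}\to D^+/\varpi$ is bijective. The result now follows from \cite[Lemmas 3.10 and 3.21]{BMS}.
\end{proof}

\begin{Lem}\label{Lem:Density}
Let $A$ be an adic ring which is an excellent domain of characteristic zero. If $f\in\CO^+(\spd A)$ vanishes at all geometric points of characteristic zero, then $f=0$.
\end{Lem}

\begin{proof}
Consider the extended Rees algebra $D=A[u,I/u]\subset A[u,u^{-1}]$. It is an excellent domain in which $u$ is a nonunit dividing $p$. Let $E$ be the $u$-adic completion of $D^+$. The map $\psi\colon A\to E$ is continuous, so by Lemma \ref{Lem:Perfectoid} we can evaluate $f$ at $\psi$.

Let $\varphi\colon A\to\CO_C$ be any geometric point. Choose a nonzero nonunit $\tau\in\CO_C$ with $\varphi(I)\subset\tau\CO_C$. Sending $u$ to $\tau$ extends $\varphi$ to $D$. We can extend it further to $D^+$, and then by continuity to $E$. Thus $f(\varphi)$ is the image of $f(\psi)$, and it suffices to show that $f(\psi)=0$.

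Suppose not. Then there are $k\geq1$ and $y\in D^+$ with $f(\psi)-y\in u^kE$ and $y\notin u^kD^+$. Apply Lemma \ref{Lem:Basic}(2) to the normalization of $D$. It gives a rank one valuation $w$ of $\Frac D^+$, nonnegative on $D^+$, with $w(y)<k\,w(u)$. In particular $w(u)>0$. Let $C$ be the completion of $\Frac D^+$ for $w$. The inclusion $D^+\to\CO_C$ extends continuously to $E$, and the image of $f(\psi)$ is nonzero. But this image is the value of $f$ at a geometric point of characteristic zero, a contradiction.
\end{proof}

\subsection{Functions on \texorpdfstring{$\spd A$}{Spd A}}

\begin{Thm}\label{Thm:Functions}
Let $A$ be an adic ring which is excellent, $p$-torsion free and weakly normal. Then $A\to\CO^+(\spd A)$ is an isomorphism.
\end{Thm}

\begin{proof}
The map is injective by Lemma \ref{Lem:EnoughPoints}(1), since $A$ is reduced. To prove surjectivity, let $f\in\CO^+(\spd A)$.
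\smallskip

\noindent\textbf{Case 1:} Suppose that $A$ is a normal domain, with fraction field $K$. Define the rings $A_n$ and the integer $n_0$ as in Section \ref{Sec:Bounded}. For $n\geq n_0$ the element $p$ is not a unit in $A_n$, so Lemma \ref{Lem:Perfectoid} applies to $E_n=(A_n^+)^\wedge_p$. Let $\psi_n\colon A\to E_n$ be the natural map, which is continuous.

The group $G_K$ acts on the pair $(E_n[1/p],E_n)$, and $\sigma\circ\psi_n=\psi_n$ for all $\sigma\in G_K$. By functoriality $f(\psi_n)$ is fixed by $G_K$, so it lies in $(A_n)^\wedge_p$ by Corollary \ref{Cor:pAdic}. Again by functoriality, these elements are compatible with the maps $E_{n+1}\to E_n$. By Proposition \ref{Prop:Bounded} there is $a\in A$ with $f(\psi_n)=\psi_n(a)$ for all $n\geq n_0$.

Let $\varphi\colon A\to\CO_C$ be a geometric point of characteristic zero. For large $n$ we have $\varphi(I^n)\subset p\CO_C$. Then $\varphi$ extends to $A[I^n/p]$, hence to $A_n^+$, and hence to $E_n$. It follows that $f(\varphi)=\varphi(a)$. Lemma \ref{Lem:Density} now shows that $f=a$.
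\smallskip

\noindent\textbf{Case 2:} In general, the normalization $\widetilde{A}$ is finite over $A$. It is thus a finite product of adic rings, each of which is an excellent normal domain of characteristic zero. By Case 1 there is $a\in\widetilde{A}$ such that $f(\varphi|_A)=\varphi(a)$ for every geometric point $\varphi$ of $\widetilde{A}$.

A geometric point of the adic ring $\widetilde{A}\otimes_A\widetilde{A}$ is a pair of geometric points of $\widetilde{A}$ with the same restriction to $A$. So $a\otimes1-1\otimes a$ vanishes at all geometric points, and it is nilpotent by Lemma \ref{Lem:EnoughPoints}(1). Since $A$ is weakly normal, we get $a\in A$. Every geometric point of $A$ extends to $\widetilde{A}$, and therefore $f=a$.
\end{proof}

\subsection{Full faithfulness}
We say that a locally noetherian formal scheme over $\spf\zp$ is \emph{flat, weakly normal and excellent} if its topology has a basis of affine opens $\spf A$ with $A$ as in Theorem \ref{Thm:Functions}. For example, this holds if it has one affine open cover by formal spectra of $p$-torsion free, normal, excellent rings. Indeed, adic completions of excellent rings are excellent by a theorem of Gabber, see \cite{KuranoShimomoto}.

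\subsubsection{}\label{Sub:Specialization}
As in the proof of \cite[Theorem 2.16]{AGLR}, we reduce to the affine case using Gleason's specialization maps. We need the following facts from \cite[Section 4]{Gleason}. For a separated formal scheme $\X$ over $\spf\zp$ there is a continuous map $\operatorname{sp}\colon|\X^\diamondsuit|\to|\X|$. For an open $\mathfrak{U}\subset\X$, the open subsheaf $\mathfrak{U}^\diamondsuit\subset\X^\diamondsuit$ corresponds to $\operatorname{sp}^{-1}(|\mathfrak{U}|)$. If $\Y$ is also separated, then any morphism $F\colon\X^\diamondsuit\to\Y^\diamondsuit$ induces a continuous map $F^{\mathrm{red}}\colon|\X|\to|\Y|$ with $\operatorname{sp}\circ|F|=F^{\mathrm{red}}\circ\operatorname{sp}$. If $F=h^\diamondsuit$, then $F^{\mathrm{red}}$ is the map of spaces underlying $h$.

\begin{Thm}\label{Thm:FullyFaithful}
Let $\X$ and $\Y$ be locally noetherian formal schemes over $\spf\zp$. Suppose that $\X$ is flat, weakly normal and excellent, and that $\Y$ is separated. Then every morphism $F\colon\X^\diamondsuit\to\Y^\diamondsuit$ over $\spd\zp$ is induced by a unique morphism $\X\to\Y$.
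\end{Thm}

\begin{proof}
Suppose first that $\X=\spf A$, with $A$ as in Theorem \ref{Thm:Functions}, and that $\Y=\spf B$. Pulling back functions along $F$ gives a ring homomorphism
\[
h\colon B\longrightarrow\CO^+(\spd B)\longrightarrow\CO^+(\spd A)=A.
\]
It is the unique homomorphism such that $F(\varphi)=\varphi\circ h$ for all points $\varphi$ of $\spd A$. If $b\in B$ is topologically nilpotent, then $|\varphi(h(b))|<1$ for all geometric points $\varphi$ of $A$, because $F(\varphi)$ is continuous. So $h(b)\in\sqrt{I}$ by Lemma \ref{Lem:EnoughPoints}(2). Since $B$ has a finitely generated ideal of definition, $h$ is continuous. This settles the affine case.

In general, morphisms can be glued on the source, so we may assume that $\X$ is affine, and in particular separated. Consider the affine opens $\mathfrak{U}=\spf A$ of $\X$, with $A$ as in Theorem \ref{Thm:Functions}, which $F^{\mathrm{red}}$ maps into some affine open $\mathfrak{V}$ of $\Y$. They form a basis of the topology. By Section \ref{Sub:Specialization}, the morphism $F$ sends $\mathfrak{U}^\diamondsuit$ into $\mathfrak{V}^\diamondsuit$, and any morphism $\mathfrak{U}\to\Y$ inducing $F|_{\mathfrak{U}^\diamondsuit}$ factors through $\mathfrak{V}$. By the affine case there is exactly one such morphism. By uniqueness these morphisms are compatible with restriction, so they glue to the required morphism $\X\to\Y$.
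\end{proof}

\end{document}
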